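\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HYP}{\ensuremath{\mathit{HYP}}}
\newcommand{\Lck}{L_{\omega_1^{ck}}}
\newcommand{\rt}{\langle\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Def}{\operatorname{Def}}

\begin{document}

\title{Borel Sets in \HYP{} via Separation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Towsner, Weisshaar \& Westrick that the completely determined Borel subsets of \HYP, the determined Borel subsets of \HYP, and the $\Delta_1(\Lck)$ subsets of \HYP{} are the same. The proof uses no decorations, ranked codes, ordinal notations or effective transfinite recursion. The required code is the tree from the proof of Lusin's separation theorem, written down for two $\Sigma^1_1$ sets which overlap, but only outside \HYP.
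\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a real belongs to a Borel set takes a transfinite recursion along a code for the set. A weak model of second order arithmetic can mistake an ill-founded tree for a code, and may then be unable to carry out the recursion. To study Borel sets in Reverse Mathematics despite this, Astor, Dzhafarov, Montalb\'an, Solomon \& Westrick \cite{ADMSW} introduced the \emph{completely determined} codes, those for which the recursion has a solution at every real. Towsner, Weisshaar \& Westrick identified the sets which have such codes in \HYP, the model consisting of the hyperarithmetic reals.

\begin{theorem}[{\cite[Theorem 1.3]{TWW}}]\label{thm:main}
Let $A\subseteq\HYP$. These three conditions are equivalent.
\begin{enumerate}
\item In \HYP, $A$ has a completely determined Borel code.
\item In \HYP, $A$ has a determined Borel code.
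\item $A$ is $\Delta_1$-definable, with parameters, over $\Lck$.
\end{enumerate}
\end{theorem}

Among other things, they deduced that \HYP{} has a Borel well-ordering of its reals and does not satisfy the Borel Dual Ramsey Theorem.

The difficult implication is from (3) to (1). The proof in \cite{TWW}, which is the only earlier one we know, has three stages. First, presentations of the levels $L_\beta$ are computed coherently from the jump hierarchy. Next, these are turned into Borel codes of rank $\omega\cdot\beta+O(1)$ for the reals whose membership is decided at level $\beta$, and the construction is continued along a pseudo-ordinal. Finally, by the decoration method of \cite{ADMSW}, these codes are recursively grafted onto one another, and evaluation maps are assembled by comparing ranks.

We instead write the code down in one step. The sets $A$ and $\HYP\setminus A$ are $\Pi^1_1$, so their complements in $2^\omega$ are $\Sigma^1_1$. These complements are not disjoint, so Lusin's separation theorem does not apply. But the tree used to prove that theorem can still be formed. A path through it computes a common point of the two sets, and no common point is hyperarithmetic, so \HYP{} takes the tree to be well-founded. For the same reason, the part of the tree which lies along any one hyperarithmetic real is truly well-founded. We evaluate that part and put $0$ everywhere else.

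The tree is a variant of the one in the constructive proof of Lusin's theorem in \cite[2E.1]{Moschovakis}; Gregoriades \cite{Gregoriades} studies other variants under the name \emph{separation trees}. Letting two players race to build witnesses for two analytic sets is an idea of Blackwell \cite{Blackwell}. Ill-founded codes in which each real needs only a well-founded part come from \cite{ADMSW}, and the device of confining leaves to a cylinder, so that evaluation is trivial outside it, appears in \cite{Westrick}. Our contribution is the observation that the separation tree is already completely determined in \HYP.

Section \ref{sec:preliminaries} contains the definitions and the textbook facts we use. Section \ref{sec:separation} constructs the code, and Section \ref{sec:characterization} proves Theorem \ref{thm:main}, including the classical passage from $\Sigma_1(\Lck)$ to $\Pi^1_1$. Section \ref{sec:applications} records what the construction gives in other $\omega$-models. No result of \cite{TWW} or \cite{ADMSW} is assumed.

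\section{Preliminaries}\label{sec:preliminaries}

We identify elements of $2^\omega$ with subsets of $\omega$. We write $p\prec X$ when the string $p$ is an initial segment of $X$, and $[p]=\{X\in2^\omega:p\prec X\}$. Paths through trees are always infinite. The classes $\Sigma^1_1$ and $\Pi^1_1$ are lightface. They, and the word ``well-founded'', have their real-world meanings. Definitions over $\Lck$ may use parameters.

Besides routine quantifier counting, we use three standard facts, for which see \cite{Sacks}.
\begin{itemize}
\item Every $\Sigma^1_1$ set $C\subseteq 2^\omega$ is the \emph{projection} of a computable tree $S$ of pairs $(p,s)\in2^{<\omega}\times\omega^{<\omega}$ with $|p|=|s|$. That is, $X\in C$ if and only if there is a \emph{witness} $g\in\omega^\omega$ with $(X\res n,g\res n)\in S$ for all $n$.
\item (Kleene) $Y$ is hyperarithmetic in $X$, written $Y\leq_h X$, if and only if $Y$ is $\Delta^1_1(X)$. The relation $\leq_h$ is transitive.
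\item The reals in $\Lck$ are exactly the hyperarithmetic ones.
\end{itemize}

The following notions are those of \cite{ADMSW,TWW}.

\begin{definition}
A \emph{labeled tree} is a nonempty tree $T\subseteq\omega^{<\omega}$ in which each leaf carries a code for a clopen subset of $2^\omega$, and each other node is marked as a \emph{union} or an \emph{intersection}. We regard the labeling as part of $T$. A \emph{Borel code in \HYP} is a hyperarithmetic labeled tree with no hyperarithmetic path.
\end{definition}

\begin{definition}
Let $T$ be a labeled tree and $X\in2^\omega$. A \emph{winning strategy} for $X$ in $T$ is a partial function $f$ from $T$ to $\{0,1\}$, defined at the root $\rt$, such that for each $\sigma$ in its domain:
\begin{itemize}
\item if $\sigma$ is a leaf, then $f(\sigma)=1$ exactly when $X$ belongs to the label of $\sigma$;
\item if $\sigma$ is a union with value $1$ or an intersection with value $0$, then $f$ gives that same value to some child of $\sigma$;
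\item if $\sigma$ is a union with value $0$ or an intersection with value $1$, then $f$ gives that same value to every child of $\sigma$.
\end{itemize}
An \emph{evaluation map} is a total winning strategy. In other words, it is correct at the leaves, takes the maximum over the children at each union, and takes the minimum at each intersection.
\end{definition}

\begin{definition}
A Borel code $T$ in \HYP{} is \emph{determined} if every $X\in\HYP$ has a hyperarithmetic winning strategy in $T$. It is then a code for the set of $X\in\HYP$ having such a strategy $f$ with $f(\rt)=1$. \emph{Completely determined} codes, and the sets they code, are defined in the same way using evaluation maps.
\end{definition}

We need two familiar observations.

\begin{lemma}\label{lem:basic}
Let $T$ be a labeled tree and $X\in2^\omega$.
\begin{enumerate}
\item[(a)] If two winning strategies $f,f'$ for $X$ in $T$ disagree at the root, then $T$ has a path arithmetic in $f\oplus f'$.
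\item[(b)] If $T$ is well-founded, then $X$ has an evaluation map $f\leq_h T\oplus X$ in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A node where $f$ and $f'$ take opposite values is not a leaf. One of the two strategies passes its value to some child and the other passes its value to every child, so they take opposite values at a child. Start at the root and always move to the least such child.

(b) By well-founded recursion there is exactly one evaluation map. Being an evaluation map is an arithmetic condition relative to $T\oplus X$, so the unique solution is $\Delta^1_1(T\oplus X)$.
\end{proof}

By (a), in a Borel code in \HYP, all hyperarithmetic winning strategies for a given real agree at the root.

\section{Separation Trees}\label{sec:separation}

Let $C,D\subseteq2^\omega$ be the projections of computable trees $S,U$. Picture two players moving alternately. The union player spells out a real together with a witness that it is in $C$. The intersection player spells out a witness that the same real is in $D$. Play stops when one of them leaves their tree.

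Accordingly, we read each $\sigma\in\omega^{<\omega}$ as
\[
\sigma=\langle\, 2s(0)+p(0),\ u(0),\ 2s(1)+p(1),\ u(1),\ \dots\rangle.
\]
This determines strings $p_\sigma\in2^{<\omega}$ and $s_\sigma\in\omega^{<\omega}$ of length $\lceil|\sigma|/2\rceil$, and a string $u_\sigma\in\omega^{<\omega}$ of length $\lfloor|\sigma|/2\rfloor$.

\begin{definition}
Call $\sigma$ \emph{live} if $(p_\sigma,s_\sigma)\in S$ and $(p_\sigma\res|u_\sigma|,u_\sigma)\in U$. The \emph{separation tree} $\Sep(S,U)$ consists of the strings whose proper initial segments are all live. It is labeled as follows.
\begin{itemize}
\item A live node is a union if its length is even, and an intersection if its length is odd.
\item Every other node $\sigma$ is a leaf. Its label is $[p_\sigma]$ if $(p_\sigma,s_\sigma)\in S$, and $\emptyset$ otherwise.
\end{itemize}
\end{definition}

This is a computable labeled tree, and it contains every one-step extension of a live node. We have not assumed that $C$ and $D$ are disjoint.

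\begin{theorem}\label{thm:separation}
Let $T=\Sep(S,U)$.
\begin{enumerate}
\item[(a)] Every path through $T$ computes an element of $C\cap D$.
\item[(b)] Every $X\notin C\cap D$ has an evaluation map $f\leq_h X$ in $T$ such that $f(\rt)=1$ if $X\in C$, and $f(\rt)=0$ if $X\in D$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) All nodes $\sigma$ on a path are live. So $\bigcup_\sigma s_\sigma$ and $\bigcup_\sigma u_\sigma$ witness that the real $\bigcup_\sigma p_\sigma$ is in $C$ and in $D$.

(b) Fix $X\notin C\cap D$, and consider the $X$-computable subtree
\[
T^X=\{\sigma\in T:p_\sigma\prec X\}.
\]
It is well-founded, since by the proof of (a) a path through it would put $X$ in $C\cap D$. Each live node of $T^X$ has a child in $T^X$, so $T^X$ is a labeled tree with the labels inherited from $T$. By Lemma \ref{lem:basic}(b), $X$ has an evaluation map $f\leq_hX$ in $T^X$.

Extend $f$ by $0$ on $T\setminus T^X$. The result is still hyperarithmetic in $X$, and it is an evaluation map in $T$:
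\begin{itemize}
\item A leaf $\sigma\notin T^X$ has its label contained in $[p_\sigma]$, which omits $X$. Any other node outside $T^X$ has all its children outside $T^X$. In both cases $0$ is correct.
\item An intersection node of $T^X$ gains no children in $T$, because the intersection player's move does not change $p_\sigma$.
\item A union node of $T^X$ gains only children of value $0$, which do not affect the maximum.
\end{itemize}

It remains to find $f(\rt)$. Since $T^X$ is well-founded, by Lemma \ref{lem:basic}(a) it suffices to exhibit any winning strategy for $X$ in $T^X$ with the desired value.

If $g$ witnesses $X\in C$, give value $1$ to those $\sigma\in T^X$ with $s_\sigma\prec g$. This set of nodes contains the root, one child of each of its unions, and all children of each of its intersections. Its leaves satisfy $(p_\sigma,s_\sigma)\in S$, so they have the label $[p_\sigma]$, which contains $X$. Thus this is a winning strategy.

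If $h$ witnesses $X\in D$, give value $0$ to those $\sigma\in T^X$ with $u_\sigma\prec h$. This set contains the root, one child of each of its intersections, and all children in $T^X$ of each of its unions. Its leaves satisfy $(p_\sigma\res|u_\sigma|,u_\sigma)\in U$ but are not live, so they have $(p_\sigma,s_\sigma)\notin S$ and are labeled $\emptyset$. Again this is a winning strategy.
\end{proof}

The witnesses $g$ and $h$ need not be hyperarithmetic in $X$. This does no harm, since they play no part in the construction of $f$.

\section{Characterizing the Borel sets of \HYP}\label{sec:characterization}

To apply Theorem \ref{thm:separation}, we need the following classical fact, which belongs to the correspondence between $\Pi^1_1$ sets and admissible sets \cite{BGM,Sacks}. We include a proof from the definition of $L$. Since a $\Pi^1_1$ formula can quantify over all copies of $L_\lambda$, there is no need to compute one.

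\begin{prop}\label{prop:pi11}
If $A\subseteq\HYP$ is $\Sigma_1(\Lck)$, then $A$ is a $\Pi^1_1$ subset of $2^\omega$.
\end{prop}
\begin{proof}
Let $\phi(x,\bar z)$ be a $\Sigma_1$ definition of $A$. An element of $L_{\beta+1}$ has a bounded definition from $L_\beta$ and finitely many elements of $L_\beta$. So by induction every element of $\Lck$ is $\Sigma_1$-definable from finitely many levels $L_\beta$, and we may assume that $\bar z=(L_{\beta_1},\dots,L_{\beta_k})$. Fix a computable well-order $G$ with elements $i_1,\dots,i_k$ in positions $\beta_1,\dots,\beta_k$.

Let $W$ be a linear order on a subset of $\omega$. A \emph{hierarchy along $W$} consists of an extensional relation $E$ on $\omega$ and sets $(M_i)_{i\in W}$ with union $\omega$ such that, writing $E_n=\{m:m\mathrel{E}n\}$,
\[
\{E_n:n\in M_i\}=\bigcup_{j<_Wi}\Def(M_j,E)\qquad\text{for all }i\in W.
\]
Here $\Def$ gives the subsets of a structure which are definable with parameters. Being a hierarchy is a $\Delta^1_1$ condition, because first order satisfaction is.

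Suppose $W$ is a well-order of limit type $\lambda$. Then $E$ is well-founded, since $m\mathrel{E}n\in M_i$ implies $m\in M_j$ for some $j<_Wi$. The displayed equation is the recursion defining $L$, so by induction the Mostowski collapse maps the $\beta$th set $M_i$ onto $L_\beta$, and hence $(\omega,E)$ onto $(L_\lambda,\in)$. Conversely, any bijection between $\omega$ and $L_\lambda$ yields a hierarchy along $W$.

Say that $x$ \emph{represents} $X$ if $E_x=\{a_n:n\in X\}$, where $a_n$ is the element with $E_{a_n}=\{a_0,\dots,a_{n-1}\}$. This is arithmetic in $E$ and $X$. A $\Sigma_1$ statement holds in $\Lck$ if it holds at some earlier level, and in turn it then holds at all sufficiently high levels below $\omega_1^{ck}$. Therefore $X\in A$ if and only if there is an index for a computable linear order $V$ such that
\begin{itemize}
\item $V$ is a well-order of limit type, and
\item in every hierarchy along $G+V$ there are $x,c_1,\dots,c_k$ such that $x$ represents $X$, $E_{c_t}=M_{i_t}$ for each $t$, and $(\omega,E)\models\phi(x,\bar c)$.
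\end{itemize}
Both clauses are $\Pi^1_1$, and $\Pi^1_1$ is closed under number quantifiers.
\end{proof}

The first two implications below are argued as in \cite{TWW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\implies$ (2). Evaluation maps are winning strategies, and by Lemma \ref{lem:basic}(a) the coded set is the same.

(2) $\implies$ (3). Let $T$ be a determined code for $A$. By Lemma \ref{lem:basic}(a), a real $X\in\HYP$ is in $A$ exactly when $\Lck$ contains a winning strategy for $X$ in $T$ with root value $1$, and is outside $A$ exactly when it contains one with root value $0$. Being such a strategy is an arithmetic condition, so both statements are $\Sigma_1(\Lck)$.

(3) $\implies$ (1). Let $B=\HYP\setminus A$. By Proposition \ref{prop:pi11}, the sets $C=2^\omega\setminus B$ and $D=2^\omega\setminus A$ are $\Sigma^1_1$, so they are the projections of computable trees $S$ and $U$. We have
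\[
A\subseteq C,\qquad B\subseteq D,\qquad C\cap D=2^\omega\setminus\HYP.
\]
By Theorem \ref{thm:separation}(a), $\Sep(S,U)$ has no hyperarithmetic path, so it is a Borel code in \HYP. By Theorem \ref{thm:separation}(b), every $X\in\HYP$ has a hyperarithmetic evaluation map in it, with root value $1$ if $X\in A$ and $0$ if $X\in B$. So it is a completely determined code for $A$.
\end{proof}

Note that the resulting code is computable, whatever parameters were used to define $A$.

\section{Applications}\label{sec:applications}

The combinatorial applications in \cite[Section 5]{TWW} rely on decorations only through Theorem \ref{thm:main}, so they too can be obtained without them. Moreover, Section \ref{sec:separation} makes no reference to the model \HYP, and it gives a way to produce completely determined codes in other $\omega$-models. The definitions for such a model $\mathcal M$ are those of Section \ref{sec:preliminaries}, with ``in $\mathcal M$'' replacing ``hyperarithmetic''.

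\begin{cor}
Let $\mathcal M\subseteq2^\omega$ be closed under join and hyperarithmetic reduction, and let $Z\in\mathcal M$. Suppose $C$ and $D$ are $\Sigma^1_1(Z)$ sets with no common point in $\mathcal M$. Then there is a $Z$-computable Borel code, completely determined in $\mathcal M$, for a set which contains $C\cap\mathcal M$ and is disjoint from $D$.
\end{cor}
\begin{proof}
Take $Z$-computable trees $S,U$ projecting to $C,D$, and relativize Theorem \ref{thm:separation} to $Z$. By (a), $\Sep(S,U)$ has no path in $\mathcal M$. By (b), each $X\in\mathcal M$ has an evaluation map $f\leq_hX\oplus Z$ with the required root value, and this map belongs to $\mathcal M$.
\end{proof}

\end{document}
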